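\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\done}{\hfill$\diamondsuit$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Long time behaviour of dissipative solutions\\[1mm] of the Camassa-Holm equation on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} {\it We determine what remains of a periodic solution of the Camassa-Holm equation that is continued past wave breaking as a dissipative solution. Every solution of finite energy approaches, in $H^1$, the compact set of profiles with the same mean whose momentum has one sign. The distance is $O(\sqrt{\log t}/t)$ uniformly over all data with a given mean, and this is optimal up to the logarithm. Moreover, the Floquet spectrum converges, and the solution settles on a single isospectral set of non-breaking waves.}

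\section*{1 - Introduction}

Our subject is the behaviour, as $t\to\infty$, of solutions to the Cauchy problem
\begin{equation}
u_t+uu_x+P_x=0,\qquad P=\tfrac14\,e^{-|x|}*(2u^2+u_x^2),\qquad u(0,x)=\bar u(x),\tag{1.1}
\end{equation}
on the circle $\T=\R/\ell\mathbb Z$, for arbitrary data $\bar u\in H^1(\T)$. In terms of the momentum $m=u-u_{xx}$, this is the Camassa-Holm equation
\begin{equation}
m_t+um_x+2u_xm=0.\tag{1.2}
\end{equation}
Taking $m=-u_{xx}$ instead gives its high frequency limit [DP], the Hunter-Saxton equation.

In both equations the slope can tend to $-\infty$ in finite time. Bressan and Constantin [BC1] continued Hunter-Saxton solutions beyond this time by discarding each characteristic, with the energy it carries, when its slope blows up. They obtained a semigroup of {\it dissipative} solutions, and later did the same for (1.1) on the line [BC3]. The solutions in [BC1] are explicit, so their fate can be read from a formula. No such formula is available for (1.1). On the circle, moreover, waves cannot separate: they keep colliding and may keep breaking. We ask what is left in the end.

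\head{Physical background}

Equation (1.2) models unidirectional waves on shallow water, including their breaking [CH, CL]. A linear dispersion term $2\omega u_x$ can be removed by passing to $u(t,x-\omega t)+\omega$, so our results cover that case too. Smooth solutions preserve the mean and the energy,
$$c=\frac1\ell\int_\T u\,dx,\qquad\qquad E=\|u\|^2=\int_\T(u^2+u_x^2)\,dx .$$
After breaking, one can either return the concentrated energy to the wave [BC2, GHR] or remove it [XZ1, BC3, HR]. On the line, the second alternative is characterized by an Oleinik-type bound on $u_x$, and it is the one selected by vanishing viscosity [XZ1, J, G].

\head{Integrable structure}

Until it breaks, a solution preserves the Floquet discriminant $\Delta[u](z)$ of the spectral problem
\begin{equation}
-\psi_{xx}+\tfrac14\psi=z\,m\,\psi .\tag{1.3}
\end{equation}
The Floquet theory of (1.3) for $u\in H^1(\T)$ is developed in [EKN]. If $m$ has one sign, breaking never occurs [CE]. For smooth data the converse is McKean's criterion [M]; see [LLY] for a recent treatment of the circle. The level sets of $\Delta$ are known to be tori for smooth positive momentum [CM] and for multi-peakons [EK].

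Long time asymptotics have been obtained on the line, for conservative solutions [ET] and under sign conditions on $m$ [XZ2, Mo]. These results rest on the separation of waves in space. Dissipation destroys the conservation of $\Delta$, and we know of no earlier description of the long time behaviour of periodic dissipative solutions.

\head{The notion of solution}

Along a characteristic $y(t,\xi)$ of a smooth solution, the slope $q=u_x$ obeys $q_t=-q^2/2+u^2-P$. The substitution $y_\xi=w^2$, familiar from the geometry of the Hunter-Saxton equation [L], gives $q=2w_t/w$ and makes this equation linear. Blow-up corresponds to a zero of $w$. The rule of [BC1, BC3] then takes the following form.

\stat{Definition 1.1}{A dissipative solution of (1.1) is given by continuous functions $y,U$ on $[0,\infty)\times\R$, absolutely continuous in $\xi$, with $y-\xi$ and $U$ of period $\ell$, having the following properties.

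(i) One has $y_t=U$, $U_t=-Q$, $y(0,\xi)=\xi$, $U(0,\xi)=\bar u(\xi)$. Here $P$ and $Q$ are the locally bounded functions
\begin{equation}
\binom{P}{Q}(t,\xi)=\frac14\int_\R\binom{1}{-\sgn(\xi-\eta)}\,e^{-\sgn(\xi-\eta)(y(t,\xi)-y(t,\eta))}\,(2U^2y_\xi+h)(t,\eta)\,d\eta .\tag{1.4}
\end{equation}

(ii) Set $K=U^2-P$, let $w$ solve
\begin{equation}
w_{tt}=\tfrac12Kw,\qquad w(0,\xi)=1,\qquad w_t(0,\xi)=\tfrac12\bar u_x(\xi),\tag{1.5}
\end{equation}
and let $\tau(\xi)\in(0,\infty]$ be the first zero of $w(\cdot,\xi)$. Then, for a.e.\ $\xi$,
\begin{equation}
(y_\xi,\,U_\xi,\,h)=\begin{cases}(w^2,\ 2ww_t,\ 4w_t^2)&\text{if } t<\tau(\xi),\\ (0,0,0)&\text{if } t\ge\tau(\xi).\end{cases}\tag{1.6}
\end{equation}
The solution itself is defined by $u(t,y(t,\xi))=U(t,\xi)$.}

We call the label $\xi$ {\it alive} at time $t$ if $t<\tau(\xi)$, and {\it dead} otherwise. Section 2 shows that this definition yields a semigroup $S_t\bar u=u(t,\cdot)$ on $H^1(\T)$.

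\head{Main results}

Let $\A_1$ be the set of all $v\in H^1(\T)$ with mean $1$ such that $v-v_{xx}$ is a nonnegative measure, and put $\A_c=c\,\A_1$ for $c\in\R$. The derivatives of the elements of $\A_c$ are uniformly bounded in $BV$, so $\A_c$ is compact in $H^1$. Theorem 1 in Section 3 states that, for all data with mean $c$ and all $t>0$,
$$\dist_{H^1}(S_t\bar u,\A_c)\le C\,\frac{\sqrt{\log(2+|c|t)}}{t},$$
where $C$ depends only on $\ell$. Neither the size nor the regularity of the data enters. Example 1 in Section 5 shows that $1/t$ cannot be improved.

Theorem 2 in Section 4 shows that $\A_c$ is invariant, so that it is the global attractor among solutions with mean $c$. It also shows that $\Delta[u(t)]$ converges at the rate $1/t$, and that $u$ follows the non-breaking solutions on one isospectral set for longer and longer times. Each such set is stable under arbitrary small $H^1$ perturbations.

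The main new tool is the identity (3.5). It comes from solving the time half of the Lax pair along characteristics. Wave breaking enters it with a favourable sign, and the outcome is a one-sided estimate on the momentum, one derivative beyond the Oleinik estimate.

\section*{2 - Global existence and universal bounds}

Unless stated otherwise, $C$ denotes constants that depend only on $\ell$. Integrals in $x$ or $\xi$ extend over one period, and distances are measured in $H^1$.

Consider any dissipative solution. The map $y(t,\cdot)$ is nondecreasing and onto, and $U_\xi=0$ where $y_\xi=0$. Hence $u$ is well defined and continuous. The dead labels are mapped to a null set. On the alive ones $u_x(t,y)=q=2w_t/w$, and $y(t,\cdot)$ pushes $h\,d\xi$ forward to $u_x^2\,dx$. Therefore $P$ and $Q$ in (1.4) are the values at $x=y$ of the function $P$ in (1.1) and of its derivative. Since $\int y_\xi\,d\xi=\ell$, at every time some labels are alive.

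For $t\ne\tau(\xi)$ we have
\begin{equation}
P_\xi=Qy_\xi,\qquad y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+Ky_\xi,\qquad h_t=2KU_\xi .\tag{2.1}
\end{equation}
At $t=\tau$ the functions $y_\xi$ and $U_\xi$ are continuous, while $h$ drops by $4w_t^2(\tau)>0$. From (2.1),
$$(Uy_\xi)_t=(\tfrac12U^2-P)_\xi,\qquad\qquad (U^2y_\xi+h)_t=(U^3-2PU)_\xi .$$
The first identity shows that $u$ solves (1.1) in distributions and that its mean is constant. The second gives
\begin{equation}
E(s)-E(t)=\int_{\{s<\tau\le t\}}4w_t^2(\tau(\xi),\xi)\,d\xi,\qquad s\le t.\tag{2.2}
\end{equation}
In particular $U$, $P$, $Q$ are bounded in terms of $E(0)$.

The next result is the periodic counterpart of the constructions in [BC3, HR]. We include a proof for completeness.

\stat{Proposition 1}{Every $\bar u\in H^1(\T)$ has exactly one dissipative solution $S_t\bar u$, and $S_{t+s}=S_tS_s$. If $\bar u_n\to\bar u$ in $H^1$ and $S_t\bar u$ loses no energy on $[0,T]$, then $S_t\bar u_n\to S_t\bar u$ in $H^1$, uniformly on $[0,T]$.}

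\noindent{\it Proof.} In this proof constants may also depend on a bound for $\|\bar u\|$.

\step1 Consider triples $Z=(y,U,K)$ on $[0,T]\times\R$ such that $y-\xi$, $U$, $K$ are periodic, $y,U$ are continuous, and $K$ is measurable in $t$ and continuous in $\xi$. Require $|y-\xi|\le1$, $|U|\le M$ and $|K|\le N$, where $M\ge\|\bar u\|_{L^\infty}+1$. These triples form a complete metric space for
$$\varrho(Z,\tilde Z)=\|y-\tilde y\|_{L^\infty}+\|U-\tilde U\|_{L^\infty}+\int_0^T\|K(t)-\tilde K(t)\|_{L^\infty}\,dt .$$
Given $Z$, solve (1.5), call $(a,b,h)$ the right side of (1.6), and define $P,Q$ by (1.4) with $a$ in place of $y_\xi$. Set
$$\Gamma(Z)=\Big(\xi+\int_0^tU\,ds,\ \ \bar u-\int_0^tQ\,ds,\ \ U^2-P\Big).$$
If $T$ is small in terms of $N$, then $|w|+|w_t|\le2(1+|\bar u_x|)$, so $P$ and $Q$ are bounded independently of $N$. Choosing first $N$ and then $T$, we find that $\Gamma$ maps the space into itself.

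Write $w=w_1+\frac12\bar u_xw_2$, where $w_1,w_2$ are the standard fundamental solutions of (1.5). For small $T$ we have $\frac12\le w_1\le2$. The ratio $w_2/w_1$ has derivative $w_1^{-2}\ge\frac14$, and $\tau$ is the time at which it equals $-2/\bar u_x$. When $Z$ is replaced by $\tilde Z$, this ratio changes by at most $CT\varrho$. Hence $\min\{\tau,T\}$ also changes by at most $CT\varrho$. Since $w$ and $w_t$ change by at most $C(1+|\bar u_x|)\varrho$, we get
$$\int_0^T\big(|a-\tilde a|+|h-\tilde h|\big)\,dt\le CT(1+\bar u_x^2)\,\varrho .$$
Inserting this in (1.4) gives $\varrho(\Gamma Z,\Gamma\tilde Z)\le CT\varrho(Z,\tilde Z)$. Thus $\Gamma$ has a unique fixed point if $T$ is small.

\step2 Consider the triples for which $y,U$ are absolutely continuous in $\xi$ and $|y_\xi|+|U_\xi|\le3(1+\bar u_x^2)$. They form a nonempty closed set. It is invariant under $\Gamma$ for small $T$, because $Q_\xi=Py_\xi-U^2a-h/2$. So it contains the fixed point, which then satisfies
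$$(y_\xi-a)_t=U_\xi-b,\qquad\qquad(U_\xi-b)_t=-P\,(y_\xi-a),$$
with zero initial values. This proves (1.6). Conversely, by (2.2), every dissipative solution gives a fixed point when $N$ is large and $T$ is small.

\step3 Labels with the same position at time $s$ stay together afterwards, by (1.6). Using $y(s,\xi)$ as a new label, and $w/w(s,\xi)$ in place of $w$, we see that $u(s+\cdot)$ is a dissipative solution with data $u(s)$. Conversely, composition with $y(s,\cdot)$ turns a solution with data $u(s)$ into a continuation of $u$. Since $E$ does not increase, the time step is uniform. Global existence, uniqueness and the semigroup property follow.

\step4 It suffices to prove the last assertion on one time step. For fixed $Z$, the triple $\Gamma(Z)$ depends continuously on $\bar u\in H^1$, by dominated convergence. Hence so does the fixed point, and $u_n\to u$ uniformly. By weak lower semicontinuity, $\liminf E_n(T)\ge E(T)=E(0)$. As $E_n(T)\le E_n(t)\le E_n(0)\to E(0)$, the norms converge uniformly in $t$. Together with the uniform convergence of $u_n$, this gives uniform convergence in $H^1$.\done

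We now show that the solution forgets the size of its data. The first inequality below is a time-reversed form of Brandolese's local breaking criterion [B].

\stat{Lemma 1}{For all $t>0$,
\begin{equation}
u_x\le|u|+\frac2t\quad\text{a.e.},\qquad\qquad\|u(t)\|\le C\Big(|c|+\frac1t\Big).\tag{2.3}
\end{equation}
If $ct\ge4e^\ell$, then $u(t,x)\ge\frac12e^{-\ell}c$ for all $x$.}

\noindent{\it Proof.} Since $2u^2+u_x^2\ge u^2+2uu_x$,
$$P-P_x=\frac12\int_{-\infty}^xe^{x'-x}(2u^2+u_x^2)\,dx'\ge\frac{u^2}2,$$
and likewise $P+P_x\ge u^2/2$. On an alive label it follows that
$$(q\pm U)_t=-\tfrac12q^2+U^2-(P\pm Q)\le-\tfrac12(q+U)(q-U).$$
Thus $\alpha=q-|U|$ satisfies $\alpha_t\le-\alpha^2/2$ wherever it is positive. This gives $\alpha\le2/t$, which is the first inequality.

By Gronwall's lemma, if $u(t,x_0)\le\beta$ at some point $x_0$, with $\beta\ge0$, then $\max u(t,\cdot)\le(\beta+2/t)e^\ell$. The same holds for $-u(t,-x)$. Starting from a point where $u=c$, we get $|u|\le(|c|+2/t)e^\ell$. Starting from a minimum point, we get $c\le(\max\{\min u,0\}+2/t)e^\ell$, which proves the last assertion.

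Finally, take a label alive at time $t$. On $[t/2,t]$ we have $P\ge\frac14e^{-\ell}E(t)$, and therefore
$$K\le(|c|+4/t)^2e^{2\ell}-\tfrac14e^{-\ell}E(t).$$
Since $w>0$ on this interval, Sturm's comparison theorem shows that the right side is at least $-8\pi^2/t^2$. This is the bound on $\|u(t)\|$.\done

\section*{3 - A one-sided estimate for the momentum}

If $m\ge0$ and $\lambda>0$, then (1.3) with $z=-\lambda$ has a positive Floquet solution $\psi$. The periodic function $d=\psi_x/(\lambda\psi)$ satisfies
$$m=d_x+\lambda d^2-\frac1{4\lambda}.$$
Conversely, such a representation with large $\lambda$ forces $m$ to be nearly positive. We shall construct an approximate one at time $t$, with $\lambda$ of order $t^2/\log t$.

\stat{Theorem 1}{There is a constant $C$, depending only on $\ell$, such that for every $\bar u\in H^1(\T)$ with mean $c$ and every $t>0$,
\begin{equation}
\dist(S_t\bar u,\A_c)\le C\,\frac{\sqrt{\log(2+|c|t)}}{t}.\tag{3.1}
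\end{equation}
If $c>0$ and $ct\ge C$, then the momentum satisfies
\begin{equation}
\langle m(t),\vp^2\rangle\ge-\,C\,\frac{\log(ct)}{c\,t^2}\,\|\vp\|^2\qquad\text{for all }\vp\in H^1(\T).\tag{3.2}
\end{equation}}

\noindent{\it Proof.} When $|c|t$ is bounded, and in particular when $c=0$, (3.1) follows from (2.3). The maps $u\mapsto-u(t,-x)$ and $u\mapsto\gamma u(\gamma t,x)$, $\gamma>0$, preserve dissipative solutions. So we may assume that $c=1$ and that $t$ is large. We may also replace $u$ by $u(4e^\ell+\cdot)$. By Lemma 1, we then have for all $t\ge0$
\begin{equation}
\kappa\le U\le C,\qquad|K|\le C,\qquad\text{with }\ \kappa=\tfrac12e^{-\ell}.\tag{3.3}
\end{equation}

\step1 {\it The basic identity.} Fix $\lambda\ge1$ and set
$$\theta=U+\frac1{4\lambda},\qquad\qquad V=\frac K2+\frac{\theta}{4\lambda}.$$
For every label $\xi$, dead or alive, let $f$ solve
$$f_{tt}=Vf,\qquad f(0,\xi)=0,\qquad f_t(0,\xi)=1 .$$
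By (1.5), the Wronskian $W=wf_t-w_tf$ is
\begin{equation}
W(t)=1+\frac1{4\lambda}\int_0^t\theta\,wf\,ds.\tag{3.4}
\end{equation}
By (2.1) we have $2V_\xi=2\theta U_\xi-Qy_\xi$. On bounded time intervals this is dominated by a multiple of $1+\bar u_x^2$. Hence $f$ and $f_t$ are continuous, and absolutely continuous in $\xi$. Differentiating the equation for $f$ gives
$$ff_{t\xi}-f_tf_\xi=\int_0^tV_\xi f^2\,ds\qquad\text{for a.e. }\xi.$$
For $t>\tau$ the integrand vanishes. For $t<\tau$, using $\theta_t=-Q$, we compute
\begin{align*}
(\theta w^2f^2-4\lambda W^2)_t&=-Qw^2f^2+2\theta wf(w_tf+wf_t)-2\theta wf(wf_t-w_tf)\\
&=(2\theta U_\xi-Qy_\xi)f^2=2V_\xi f^2 .
\end{align*}
Write $W_*=W(\min\{t,\tau\})$ and $p=2f_t/f$. We conclude that, wherever $f\ne0$,
\begin{equation}
p_\xi=\theta\,y_\xi-4\lambda\,\frac{W_*^2-1}{f^2}.\tag{3.5}
\end{equation}

\step2 {\it The function $f$ is positive for all $t>0$ and all $\xi$.} Since $V$ is bounded, this holds for small $t$. Suppose that $T<\infty$ is the first time at which $f$ vanishes somewhere. For $t<T$, (3.4) gives $W_*\ge1$, so that $p_\xi\le\theta y_\xi$. As $p$ is periodic, its oscillation in $\xi$ is at most $\int\theta y_\xi\,d\xi\le2\ell$.

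Choose a label $\xi_0$ alive at time $T$. There $(f/w)_t=W/w^2>0$ on $(0,T)$, so $f(T,\xi_0)>0$. Thus $p(t,\xi_0)$ stays bounded as $t\uparrow T$. Then $p$ stays bounded uniformly in $\xi$, and $f(T,\cdot)$ cannot vanish. This is a contradiction.

Choose $N=N(\ell)$ with $|2V|\le N^2$ for all $\lambda\ge1$. We have $p_t=2V-p^2/2$. If $p<-2N$ at some time, then $p_t\le-p^2/4$ from then on, and $p$ blows up. We have just excluded this. Therefore
\begin{equation}
f(t,\xi)\ge e^{-N(t-s)}f(s,\xi)\qquad\text{for }\ 0\le s\le t.\tag{3.6}
\end{equation}
Since $f(s,\xi)\ge s/2$ for small $s$, it follows that $f(1,\xi)\ge1/C$.

\step3 {\it A decomposition of the momentum.} Fix $t$. Let $\nu\ge0$ be the image under $y(t,\cdot)$ of the measure $4\lambda(W_*^2-1)f^{-2}\,d\xi$. Almost every $x$ is the image of exactly one label, which is alive. We can thus define $d\in L^2(\T)$ by
$$d(y(t,\xi))=p-q=\frac{2W}{wf}.$$
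Multiply (3.5) by $\vp(y)$, with $\vp$ smooth and periodic, and integrate by parts. This gives
$$-\int(d+u_x)\vp_x\,dx=\int\Big(u+\frac1{4\lambda}\Big)\vp\,dx-\int\vp\,d\nu,$$
that is,
\begin{equation}
m=d_x+\nu-\frac1{4\lambda},\qquad\qquad\nu(\T)=\ell\Big(1+\frac1{4\lambda}\Big).\tag{3.7}
\end{equation}

We next compare $\nu$ with $\lambda d^2$. On alive labels $d^2y_\xi=4W^2/f^2$. If $W\ge2$ then $W^2-1\ge\frac34W^2$, while $W^2-1\ge\frac34W^2-\frac34$ holds for all $W\ge1$. Let $\mathcal B$ be the set of alive labels with $W(t)<2$. The dead labels contribute a nonnegative amount to $\nu$, so for continuous $\vp$
\begin{equation}
\int\vp^2\,d\nu\ge\frac{3\lambda}4\int d^2\vp^2\,dx-\ve\,\|\vp\|^2_{L^\infty},\qquad\qquad\ve=3\lambda\int_{\mathcal B}\frac{d\xi}{f^2(t,\xi)}.\tag{3.8}
\end{equation}

\step4 {\it The exceptional labels are negligible.} Let $t>2$ and $\xi\in\mathcal B$. By (3.3) and (3.4), $\int_0^twf\,ds\le4\lambda/\kappa$. The Cauchy-Schwarz inequality gives
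$$\int_1^{t-1}\frac{ds}{wf}\ge\frac{\kappa(t-2)^2}{4\lambda}.$$
On $(0,t]$ we have
$$\Big(\frac wf\Big)_t=-\frac W{f^2}\le-\frac1{f^2}=-\frac1{wf}\cdot\frac wf .$$
Using (3.6) and then this inequality twice, we obtain
$$\frac1{f^2(t)}\le e^{2N}\int_{t-1}^t\frac{ds}{f^2}\le e^{2N}\,\frac wf(t-1)\le C\,w(1)\exp\Big(-\frac{\kappa(t-2)^2}{4\lambda}\Big).$$
Moreover $\int_{\mathcal B}w(1,\xi)\,d\xi\le\big(\ell\int y_\xi(1,\xi)\,d\xi\big)^{1/2}=\ell$. We now choose
$$\lambda=\frac{\kappa(t-2)^2}{16\log t}.$$
For large $t$ we have $1\le\lambda\le t^2$, and hence $\ve\le C\lambda t^{-4}\le C/\lambda$.

\step5 {\it Conclusion.} By (3.7) and (3.8),
$$\langle m,\vp^2\rangle\ge\int\Big(\frac{3\lambda}4d^2\vp^2-2d\vp\vp_x-\frac{\vp^2}{4\lambda}\Big)dx-\ve\|\vp\|^2_{L^\infty}\ge-\frac C\lambda\,\|\vp\|^2 .$$
This is (3.2). Taking $\vp=1$ in (3.8) gives $\|d\|^2_{L^2}\le C/\lambda$. The function
$$v=\Big(1+\frac1{4\lambda}\Big)^{-1}(1-\partial_x^2)^{-1}\nu$$
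belongs to $\A_1$. By (3.7), $\|u(t)-v\|\le\|d\|_{L^2}+C/\lambda\le C\lambda^{-1/2}$. This is (3.1).\done

\section*{4 - Convergence of the spectrum}

Theorem 1 does not say where on $\A_c$ the solution ends up. To locate it, we bound the energy that remains to be lost, and then show that this quantity controls the motion of the spectrum. Put $E_\infty=\lim_{t\to\infty}E(t)$.

\stat{Lemma 2}{For all $t>0$ one has $E(t)-E_\infty\le C\,(|c|/t+1/t^2)$.}

\noindent{\it Proof.} As in Theorem 1, it is enough to consider $c=1$ and large $t$, under the assumption (3.3). Let $g$ be the limit of $f$ as $\lambda\to\infty$. It solves $g_{tt}=\frac12Kg$, it inherits (3.6), and $wg_t-w_tg=1$. Thus, for $0<s<\tau$,
$$\frac gw(s)=\int_0^s\frac{dr}{w^2},\qquad\qquad\Big(\frac wg\Big)_t=-\frac1{g^2}.$$
If $t<\tau<\infty$, then $w_t(\tau)g(\tau)=-1$, and so
$$w_t^2(\tau)=\frac1{g^2(\tau)}\le e^{2N}\int_{\tau-1}^\tau\frac{ds}{g^2}\le e^{2N}\,\frac wg(t-1)\le\frac{e^{2N}}{(t-1)^2}\int_0^{t-1}w^2\,ds .$$
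The last step is the Cauchy-Schwarz inequality. Integrate over these labels, and use (2.2) and $\int y_\xi\,d\xi=\ell$. The result is $E(t)-E_\infty\le4e^{2N}\ell/(t-1)$.\done

For $u\in H^1(\T)$ and $z\ne0$, equation (1.3) is equivalent to the system
\begin{equation}
\Psi_x=\begin{pmatrix}zu_x&-2z\\[1mm] \frac12\big(zu_x^2+u-\frac1{4z}\big)&-zu_x\end{pmatrix}\Psi,\tag{4.1}
\end{equation}
where $\psi$ is the first component of $\Psi$; compare [EKN, Section 2]. The discriminant $\Delta[u](z)$ is half the trace of the monodromy matrix. Conjugation by ${\rm diag}(1,z)$ removes the pole at $z=0$, so $\Delta[u]$ is entire. The coefficients of (4.1) depend continuously in $L^1$ on $u\in H^1$. Hence $\Delta[u]$ depends continuously on $u$, locally uniformly in $z$.

One has $\Delta[u](z)=1$ exactly when (1.3) has a nontrivial periodic solution. Equivalently, $1/z$ is an eigenvalue of the compact self-adjoint operator that represents the form $\langle m,\vp\psi\rangle$ on $H^1(\T)$, for the inner product $\int(\vp_x\psi_x+\frac14\vp\psi)\,dx$. This operator is nonnegative exactly when $m$ is. Therefore
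\begin{equation}
m\ge0\qquad\Longleftrightarrow\qquad\Delta[u](z)\ne1\ \text{ for all }z<0.\tag{4.2}
\end{equation}

\stat{Lemma 3}{For $s\le t$ and $|z|\le R$,
$$\big|\Delta[u(t)](z)-\Delta[u(s)](z)\big|\le C_*\big(E(s)-E(t)\big),$$
where $C_*$ depends only on $\ell$, $R$ and a bound for $E(s)$.}

\noindent{\it Proof.} By subdividing the interval and by the maximum principle, we may assume $t-s\le1$ and $|z|=R$. In the variable $\xi$, (4.1) becomes $\Psi_\xi=A\Psi$. We pair $A$ with a second matrix $B$:
$$A=\begin{pmatrix}zU_\xi&-2zy_\xi\\[1mm] \frac12\big(zh+Uy_\xi-\frac{y_\xi}{4z}\big)&-zU_\xi\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\[1mm] \frac K2-\frac U{4z}+\frac1{16z^2}&0\end{pmatrix}.$$
This is the Lax pair of [CH], written along characteristics. Substituting (2.1) and $K_\xi=2UU_\xi-Qy_\xi$, one checks entry by entry that
$$A_t-B_\xi+AB-BA=0\qquad\text{for }t\ne\tau(\xi).$$
At $t=\tau$ only the lower left entry of $A$ jumps, by $-2zw_t^2(\tau)$.

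Let $\Phi$ solve $\Phi_t=B\Phi$ with $\Phi(s,\xi)=I$. Then $\Phi$ is periodic and absolutely continuous in $\xi$, and $\Phi^{\pm1}$ are bounded by a constant of the stated kind. Put
$$\hat A=\Phi^{-1}A\Phi-\Phi^{-1}\Phi_\xi .$$
The monodromy matrices of $\hat A(t)$ and $A(t)$ are conjugate, and $\hat A(s)=A(s)$. For $t\neq\tau$,
$$\hat A_t=\Phi^{-1}(A_t-B_\xi+AB-BA)\Phi=0 .$$
Thus $\hat A(\cdot,\xi)$ changes only through its jump at $\tau$, and (2.2) gives
$$\|\hat A(t)-A(s)\|_{L^1}\le C_*\big(E(s)-E(t)\big).$$
The monodromy matrix is a Lipschitz function of the coefficient matrix on bounded subsets of $L^1$. The lemma follows.\done

For $v\in\A_c$ let $\I(v)=\{v'\in\A_c:\ \Delta[v']=\Delta[v]\}$ be its isospectral set. It is compact. We can now describe the asymptotic dynamics.

\stat{Theorem 2}{Let $\bar u\in H^1(\T)$ have mean $c$, and let $u(t)=S_t\bar u$.

(i) One has $S_t\A_c=\A_c$ and $S_t\I(v)=\I(v)$ for all $v\in\A_c$ and $t\geq 0$. The solution $u$ conserves its energy for all times if and only if $\bar u\in\A_c$.

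(ii) There is $v_\infty\in\A_c$ such that
$$\sup_{|z|\le R}\big|\Delta[u(t)](z)-\Delta[v_\infty](z)\big|\le\frac{C(\ell,c,R)}t\qquad\text{for all }t\ge1,\ R>0.$$

(iii) For every $T>0$,
$$\lim_{t\to\infty}\ \inf_{v\in\I(v_\infty)}\ \sup_{0\le s\le T}\|u(t+s)-S_sv\|=0 .$$

(iv) Each set $\I(v)$, $v\in\A_c$, is stable: if $\bar u_n\to v$ in $H^1$, then $\sup_{t\ge0}\dist(S_t\bar u_n,\I(v))\to0$.}

\noindent{\it Proof.} By symmetry we may take $c\ge0$.

\step1 By Lemmas 1--3, $\Delta[u(t)]$ converges at the stated rate to an entire function $\Delta_\infty$. By Theorem 1 and the compactness of $\A_c$, every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges in $H^1$ to some $v\in\A_c$. Any such limit satisfies $\Delta[v]=\Delta_\infty$. This proves (ii).

\step2 On $\A_c$ the energy and the slope are uniformly bounded. By (1.5), there is $T_1>0$ such that no label dies on $[0,T_1]$ if $\bar u\in\A_c$. By Lemma 3, $\Delta$ is constant on this interval, and by (4.2) the solution stays in $\A_c$. Iterating, we see that no energy is ever lost and that $S_t\I(v)\subseteq\I(v)$.

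If no label dies on $[0,T]$, then $u(T-t,-x)$ is again a dissipative solution there. Its characteristics are the curves $-y(T-t,\xi)$. Writing $\mathcal Rv(x)=v(-x)$, we get $S_T\mathcal RS_T\mathcal Rv=v$ for all $v\in\A_c$. So $S_T$ maps $\A_c$ onto itself. Since it preserves $\Delta$, it also maps each $\I(v)$ onto itself.

Conversely, if $u$ conserves energy, then $\Delta[\bar u]=\Delta[v_\infty]$, and $\bar u\in\A_c$ by (4.2). This proves (i).

\step3 Let $t_n\to\infty$. By step 1, $u(t_n)\to v\in\I(v_\infty)$ along a subsequence. The solution $S_sv$ loses no energy, so Proposition 1 gives $u(t_n+s)\to S_sv$ uniformly on $[0,T]$. This proves (iii).

\step4 Let $\bar u_n\to v$ and $t_n\ge0$. It suffices to show that $\dist(S_{t_n}\bar u_n,\I(v))\to0$ along a subsequence. If $(t_n)$ is bounded, this follows from Proposition 1 and (i). Assume that $t_n\to\infty$. The means of $\bar u_n$ tend to $c$, so by Theorem 1 a subsequence of $S_{t_n}\bar u_n$ converges to some $v'\in\A_c$.

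For fixed $T\ge1$, the energy lost by $S_t\bar u_n$ before time $T$ tends to zero, by Proposition 1. The energy lost afterwards is $O(1/T)$ uniformly in $n$, by Lemma 2. Hence the total loss tends to zero, and Lemma 3 gives $\Delta[v']=\Delta[v]$. This proves (iv).\done

\section*{5 - Concluding remarks}

The set $\A_c$ is the closed convex hull of the translates of the periodic peakon with mean $c$. Consequently, however large the initial energy may be,
$$\ell c^2\le E_\infty\le\tfrac12\ell^2c^2\coth(\ell/2).$$
Solutions with zero mean die out at the universal rate $C/t$. The first example shows that, for every $c$, the rate in Theorem 1 is optimal up to the factor $\sqrt{\log t}$.

\medskip\noindent{\bf Example 1.} Fix $c\in\R$ and $t>0$, and put $\ve=1/t$. Let $\bar u_n$ be a zigzag with mean $c$, period $\ell/n$ and slopes $\pm\ve$. By uniqueness, the solution $u_n$ keeps this period. Its energy is bounded, so $u_n\to c$ uniformly as $n\to\infty$. In the same way $P_n$, which is uniformly Lipschitz in $x$, differs from its mean by $o(1)$.

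Until the first label dies the energy is conserved, so the mean of $u_{n,x}^2$ is $\ve^2+o(1)$. Hence $K=-\ve^2/2+o(1)$, and
$$w(s)=\cos(\ve s/2)\pm\sin(\ve s/2)+o(1).$$
This is bounded away from zero on $[0,t]$. Thus, for large $n$, no label dies before time $t$. It follows that $u_n(t)-c$ tends weakly to zero in $H^1$, while $\|u_n(t)-c\|^2\to\ell\ve^2$. Since $\A_c$ is compact,
$$\liminf_{n\to\infty}\ \dist(S_t\bar u_n,\A_c)\ge\frac{\sqrt\ell}t .$$\done

The method also applies to the equation from which we started.

\medskip\noindent{\bf Example 2.} Take $m=c-u_{xx}$ in (1.2), where $c$ is the mean of $u$. This is the $\mu$-Hunter-Saxton equation [KLM]. For $c=0$ it is the periodic Hunter-Saxton equation. In Definition 1.1, replace (1.4) and the equation for $U_t$ by the requirement that $u$ have mean $c$ at all times, and set
$$K=2c(U-c)-\frac e2,\qquad\qquad e(t)=\frac1\ell\int u_x^2\,dx .$$
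Consider any solution of this system. The function $e$ is nonincreasing, because $h_t=2KU_\xi$ is the $\xi$-derivative of a periodic function. From $|U-c|\le\ell\sqrt e$ we get $K\le4c^2\ell^2-e/4$. Sturm's theorem on an alive label then gives
$$e(t)\le16c^2\ell^2+\frac{8\pi^2}{t^2}.$$
This replaces Lemma 1 and settles the case $c=0$.

For $c=1$, repeat the proof of Theorem 1 with $\theta\equiv1$ and $\kappa=1$. Now $\theta_t=0$ and $2V_\xi=2\theta U_\xi$, so (3.5) is unchanged, and (3.7) becomes $m=d_x+\nu$. In step 5 take the function $v$ with mean $1$ and $1-v_{xx}=\nu$. We conclude that (3.1) and (3.2) remain true, with $\A_1$ defined by the condition $1-v_{xx}\ge0$.\done

Two questions remain open. We do not know whether the logarithm in (3.1) is necessary. Nor do we know whether $u(t)-S_tv\to0$ for one fixed $v\in\I(v_\infty)$. The rate $1/t$ in Theorem 2 is not integrable, and so it leaves room for a slow drift along the isospectral set.

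\bigskip
\begin{center}{\large\bf References}\end{center}
\begin{description}\itemsep=1pt
\item[{[B]}] L.~Brandolese, Local-in-space criteria for blowup in shallow water and dispersive rod equations, {\it Comm. Math. Phys.} {\bf 330} (2014), 401-414.
\item[{[BC1]}] A.~Bressan and A.~Constantin, Global solutions of the Hunter-Saxton equation, {\it SIAM J. Math. Anal.} {\bf 37} (2005), 996-1026.
\item[{[BC2]}] A.~Bressan and A.~Constantin, Global conservative solutions of the Camassa-Holm equation, {\it Arch. Ration. Mech. Anal.} {\bf 183} (2007), 215-239.
\item[{[BC3]}] A.~Bressan and A.~Constantin, Global dissipative solutions of the Camassa-Holm equation, {\it Anal. Appl.} {\bf 5} (2007), 1-27.
\item[{[CH]}] R.~Camassa and D.~D.~Holm, An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993), 1661-1664.
\item[{[CE]}] A.~Constantin and J.~Escher, Well-posedness, global existence, and blowup phenomena for a periodic quasi-linear hyperbolic equation, {\it Comm. Pure Appl. Math.} {\bf 51} (1998), 475-504.
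\item[{[CL]}] A.~Constantin and D.~Lannes, The hydrodynamical relevance of the Camassa-Holm and Degasperis-Procesi equations, {\it Arch. Ration. Mech. Anal.} {\bf 192} (2009), 165-186.
\item[{[CM]}] A.~Constantin and H.~P.~McKean, A shallow water equation on the circle, {\it Comm. Pure Appl. Math.} {\bf 52} (1999), 949-982.
\item[{[DP]}] H.~H.~Dai and M.~Pavlov, Transformations for the Camassa-Holm equation, its high-frequency limit and the Sinh-Gordon equation, {\it J. Phys. Soc. Japan} {\bf 67} (1998), 3655-3657.
\item[{[EK]}] J.~Eckhardt and A.~Kostenko, The inverse spectral problem for periodic conservative multi-peakon solutions of the Camassa-Holm equation, arXiv:1801.04612.
\item[{[EKN]}] J.~Eckhardt, A.~Kostenko, and N.~Nicolussi, Trace formulas and continuous dependence of spectra for the periodic conservative Camassa-Holm flow, {\it J. Differential Equations} {\bf 268} (2020), 3016-3034.
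\item[{[ET]}] J.~Eckhardt and G.~Teschl, On the isospectral problem of the dispersionless Camassa-Holm equation, {\it Adv. Math.} {\bf 235} (2013), 469-495.
\item[{[G]}] K.~Grunert, Uniqueness of dissipative solutions for the Camassa-Holm equation, {\it J. Differential Equations} (2024).
\item[{[GHR]}] K.~Grunert, H.~Holden, and X.~Raynaud, Periodic conservative solutions for the two-component Camassa-Holm system, arXiv:1301.1558.
\item[{[HR]}] H.~Holden and X.~Raynaud, Dissipative solutions for the Camassa-Holm equation, {\it Discrete Contin. Dyn. Syst.} {\bf 24} (2009), 1047-1112.
\item[{[J]}] G.~Jamr\'oz, On uniqueness of dissipative solutions of the Camassa-Holm equation, arXiv:1611.00333.
\item[{[KLM]}] B.~Khesin, J.~Lenells, and G.~Misio{\l}ek, Generalized Hunter-Saxton equation and the geometry of the group of circle diffeomorphisms, {\it Math. Ann.} {\bf 342} (2008), 617-656.
\item[{[L]}] J.~Lenells, The Hunter-Saxton equation describes the geodesic flow on a sphere, {\it J. Geom. Phys.} {\bf 57} (2007), 2049-2064.
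\item[{[LLY]}] S.~Liu, Z.~Luo, and Z.~Yin, A momentum criterion for wave breaking in the Camassa-Holm equation with linear dispersion, arXiv:2611.41245.
\item[{[M]}] H.~P.~McKean, Breakdown of a shallow water equation, {\it Asian J. Math.} {\bf 2} (1998), 867-874.
\item[{[Mo]}] L.~Molinet, A Liouville property with application to asymptotic stability for the Camassa-Holm equation, {\it Arch. Ration. Mech. Anal.} {\bf 230} (2018), 185-230.
\item[{[XZ1]}] Z.~Xin and P.~Zhang, On the weak solutions to a shallow water equation, {\it Comm. Pure Appl. Math.} {\bf 53} (2000), 1411-1433.
\item[{[XZ2]}] Z.~Xin and P.~Zhang, On the uniqueness and large time behavior of the weak solutions to a shallow water equation, {\it Comm. Partial Differential Equations} {\bf 27} (2002), 1815-1844.
\end{description}

\end{document}
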